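# A short proof of precongruence and unique solutions for recursion over Logic LTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zhu and Zhang proved that Lüttgen and Vogler's ready simulation is a precongruence for the calculus CLL$_R$, and that certain guarded equations have at most one consistent solution. We prove both theorems, and their later greatest-solution theorem, directly from the operational rules in six short lemmas. The tool is a coinductive closure of a relation, which replaces the analysis of how contexts move. We also show that the side condition of the uniqueness theorem must be imposed on the unfoldings of the equation, as the original proof tacitly does. Read purely syntactically, that theorem is false.

## 1. Results and earlier work

A Logic LTS [1] is a transition system with a set $F$ of inconsistent states. Its states are compared by a variant $\sqsubseteq$ of ready simulation, with kernel $\simeq$. Zhang, Zhu and Zhang [2] introduced the calculus CLL$_R$ for such systems, with conjunction, disjunction, and nested and mutual recursion. The definitions are recalled in Section 2.

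A *context* is a term $C$ with no free variable other than $X$. We write $C[p]$ for the result of substituting $p$ for $X$. The two main theorems of [2] are the following.

**Theorem 1 (precongruence; [2, Theorem 6.1]).** *If $p\sqsubseteq q$, then $C[p]\sqsubseteq C[q]$ for every context $C$.*

**Theorem 2 (unique solution; [2, Theorem 7.1]).** *Let $t$ be a context in which $X$ is strongly guarded and avoids conjunctions. Any two consistent solutions of $X\simeq t$ are equivalent. If there is a consistent solution, then $\langle X\mid X=t\rangle$ is one.*

Here $X$ *avoids conjunctions* in $t$ if no conjunction with $X$ free can be reached from $t$ by zero or more steps of passing to an operand or unfolding a recursion. Conjunctions that do not involve $X$ are unrestricted.

The wording in [2] is that $X$ "does not occur in the scope of any conjunction". The proof there relies on this property being inherited by all unfoldings [2, Lemma 5.2(5)]. Whenever it is inherited, our hypothesis holds. It is not always inherited, and Section 6 shows that uniqueness can then fail.

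We deduce Theorem 2 from a stronger statement.

**Theorem 3.** *Let $X$ be strongly guarded in the context $t$, and let $r=\langle X\mid X=t\rangle$. Then $r\simeq t[r]$. Moreover, suppose that $p\sqsubseteq t[p]$.*

*(a) We have $p\sqsubseteq r$.*

*(b) If $X$ avoids conjunctions in $t$, $q\notin F$ and $t[q]\sqsubseteq q$, then $p\sqsubseteq q$.*

**Earlier proofs.** Compositionality for the operators without recursion goes back to Lüttgen and Vogler [1]. To my knowledge, the only earlier proof of Theorems 1 and 2 is that of [2], a 50-page paper with more than thirty lemmas. It decomposes transitions of $C[p]$ into contributions of $C$ and of $p$, and reorders $\tau$-paths using fresh actions. It analyses derivations of inconsistency separately for conjunction, unfolding, inserting a $\tau$, deleting a $\tau$, substitution, and equations. Theorem 3(a) is due to the same authors [3, 4], whose proof builds on Theorem 1 and those decomposition lemmas.

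Van Glabbeek has proved general congruence and unique-solution theorems for recursion [5, 6]. They concern strong relations and do not cover $\sqsubseteq$, which abstracts from $\tau$-steps and disregards inconsistent states.

**What is new.** The main contribution is the proof. It never takes a transition of an open term, reorders no paths, and needs no fresh actions. It does not treat $p$ and $q$ separately according to whether they agree on stability. One minimal-counterexample lemma handles inconsistency in all three theorems. No result of [1–6] is assumed. The counterexample to the syntactic reading also appears to be new.

**Borrowed ideas.** Working with a candidate relation that is compatible with the operators by construction is in the spirit of Howe [7]. Simulation up to a preorder, and its use for unique solutions, follow Milner [8]. Lemma 2 is a variant of van Glabbeek's reformulation of $\sqsubseteq$ reported in [1], and of its up-to version in [2]. Descent on derivations of inconsistency is used in [2] and is related to the witness sets of [1]. The inequational form of Theorem 3(b) follows [6].

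## 2. The calculus

**Syntax.** Let $a$ range over a set $Act$ of visible actions, $\alpha$ over $Act\cup\{\tau\}$, and $A$ over subsets of $Act$. Terms are
$$t::=0\mid\bot\mid\alpha.t\mid t\vee t\mid t\,\Box\,t\mid t\wedge t\mid t\parallel_A t\mid Y\mid\langle Y\mid E\rangle .$$
In a *recursion* $\langle Y\mid E\rangle$, $E$ is a finite set of equations $Z=t_Z$, including one for $Y$, and it binds the variables it defines. Terms are taken up to renaming of bound variables. A *process* is a closed term. The symbol $\odot$ ranges over $\Box$, $\wedge$ and $\parallel_A$.

A variable is *strongly guarded* in a term if each free occurrence lies within a subterm $a.t$. It is *guarded* if each lies within a subterm $\alpha.t$ or $t\vee t'$. As in [2], the variables defined by $E$ must be guarded in all right-hand sides of $E$.

The *unfolding* $u^\circ$ of $u=\langle Y\mid E\rangle$ is $t_Y$ with each variable $Z$ defined by $E$ replaced by $\langle Z\mid E\rangle$. If a context $C$ is a recursion, then $C[p]^\circ=C^\circ[p]$. If $X$ is strongly guarded in $C$, it remains so in $C^\circ$.

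Define the *depth* of a term by
$$d(t_1\odot t_2)=1+d(t_1)+d(t_2),\qquad d(\langle Y\mid E\rangle)=1+d(t_Y),$$
and $d(t)=0$ for all other terms. Substituting for guarded variables does not change the depth, so $d(u^\circ)<d(u)$ for every recursion $u$.

**Transitions.** A process is *stable* if it has no $\tau$-transition. Transitions are given by the following rules and their left–right mirror images. These are the rules $Ra_1$–$Ra_{16}$ of [2].

- $\alpha.p\xrightarrow{\alpha}p$ and $p\vee q\xrightarrow{\tau}p$.
- A recursion $p$ has exactly the transitions of $p^\circ$.
- If $p\xrightarrow{\tau}p'$, then $p\odot q\xrightarrow{\tau}p'\odot q$.
- If $p\xrightarrow{a}p'$ and $q$ is stable, then $p\,\Box\,q\xrightarrow{a}p'$, and $p\parallel_Aq\xrightarrow{a}p'\parallel_Aq$ for $a\notin A$.
- If $p\xrightarrow{a}p'$ and $q\xrightarrow{a}q'$, then $p\wedge q\xrightarrow{a}p'\wedge q'$, and $p\parallel_Aq\xrightarrow{a}p'\parallel_Aq'$ for $a\in A$.

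Premises concern processes of smaller depth, so the rules determine the transitions uniquely. By induction on depth, a process with a visible transition is stable.

Let $I(p)$ be the set of labels of the transitions of $p$. Write $p\Downarrow s$ if $s$ is stable and reachable from $p$ by zero or more $\tau$-steps. Write $s\Downarrow_a u$ if $s\xrightarrow{a}p\Downarrow u$ for some $p$. The $\tau$-paths of $p_1\odot p_2$ are the interleavings of $\tau$-paths of $p_1$ and $p_2$. Hence
$$p_1\odot p_2\Downarrow s\iff s=s_1\odot s_2\text{ with }p_1\Downarrow s_1\text{ and }p_2\Downarrow s_2.\tag{1}$$

**Inconsistency.** $F$ is the least set of processes closed under the following rules, which are $Rp_1$–$Rp_{15}$ of [2]. Processes outside $F$ are *consistent*.

- **F1.** $\bot\in F$.
- **F2.** $\alpha.p$ or $p\odot q$ is in $F$ if one of its operands is.
- **F3.** $p\vee q\in F$ if $p,q\in F$.
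- **F4.** A stable $p\wedge q$ is in $F$ if $I(p)\ne I(q)$.
- **F5.** A conjunction $p$ is in $F$ if, for some $\alpha\in I(p)$, all $\alpha$-successors of $p$ are in $F$.
- **F6.** A recursion $p$ is in $F$ if $p^\circ\in F$.
- **F7.** A conjunction or recursion $p$ is in $F$ if every $s$ with $p\Downarrow s$ is in $F$.

Transitions do not depend on $F$, so this is the stable model used in [2].

For $p\in F$, let $\operatorname{rk}(p)$ be the first ordinal stage at which $p$ enters this inductively defined set. A *premise* of a rule instance will mean a process that the instance requires to be in $F$. Each $p\in F$ has a *justification*: a rule instance with conclusion $p$ whose premises all have smaller rank.

**Ready simulation.** Write $p\Rightarrow_F s$ if $p\Downarrow s$ along a path of consistent processes. Write $s\Rightarrow_F^a u$ if $s\Downarrow_a u$ along such a path. A *stable ready simulation* is a relation $S$ on stable processes such that, whenever $s\,S\,s'$ and $s\notin F$:

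- $s'\notin F$ and $I(s)=I(s')$;
- $s\Rightarrow_F^a u$ implies $s'\Rightarrow_F^a u'$ for some $u'$ with $u\,S\,u'$.

Let $\lesssim$ be the largest such relation. Then $p\sqsubseteq q$ means that $p\Rightarrow_F s$ implies $q\Rightarrow_F s'$ for some $s'$ with $s\lesssim s'$. Stable ready simulations include the identity on stable processes and are closed under composition, so $\sqsubseteq$ is a preorder. Clearly $s\lesssim s'$ implies $s\sqsubseteq s'$.

## 3. A criterion for ready simulation

**Lemma 1.**

*(a) If $p\in F$ and $p\Downarrow s$, then $s\in F$ and $\operatorname{rk}(s)\le\operatorname{rk}(p)$.*

*(b) If $p\notin F$, then $p\Downarrow s$ for some $s\notin F$.*

*Proof.* (a) Use induction on $\operatorname{rk}(p)$. If $p$ is stable, then $s=p$. Otherwise the justification of $p$ is neither F1 nor F4. If it is F7, then $s$ is a premise.

Suppose that $p=p_1\odot p_2$ is justified by F2 with premise $p_i$. By (1), $s=s_1\odot s_2$ with $p_i\Downarrow s_i$. By induction, $s_i\in F$ and $\operatorname{rk}(s_i)<\operatorname{rk}(p)$. Now F2 gives the claim.

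The remaining cases are F2 for a $\tau$-prefix, F3, F5 and F6. In F5 we have $\alpha=\tau$, since $p$ is unstable. In each case some premise $p'$ satisfies $p'\Downarrow s$, and the induction hypothesis applies.

(b) Use structural induction. If $p$ is stable, take $s=p$. For a conjunction or a recursion, use F7. A $\tau$-prefix or a disjunction has a consistent operand by F2 or F3; apply the induction hypothesis to it.

Finally, let $p=p_1\odot p_2$ with $\odot\ne\wedge$. By F2 and induction, $p_i\Downarrow s_i\notin F$ for $i=1,2$. Then $p\Downarrow s_1\odot s_2$. This process is consistent, since only F2 could put it in $F$. ∎

By (a), consistency of a $\tau$-path to a stable process need only be checked at its end. Thus $p\Rightarrow_F s$ iff $p\Downarrow s\notin F$. For consistent $s$, likewise, $s\Rightarrow^a_F u$ iff $s\Downarrow_a u\notin F$.

We split ready simulation into three properties. Call a pair $(p,q)$ *bad* if $p\notin F$ and $q\in F$. Let $R$ and $T$ be relations on processes.

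- $R$ is **safe** if it contains no bad pair.
- $R$ **settles** if $p\,R\,q$ and $p\Downarrow s\notin F$ imply $q\Downarrow s'$ for some $s'$ with $s\,R\,s'$.
- $R$ is **matched in $T$** if the following holds for all stable $s,s'$ with $s\,R\,s'$ and $s\notin F$. First, $I(s)=I(s')$. Second, $s\Downarrow_a u\notin F$ implies $s'\Downarrow_a u'$ for some $u'$ with $u\,T\,u'$.

The last two properties do not require $s'$ or $u'$ to be consistent. We can therefore establish them first and then use them to prove safety.

Write $R_1;R_2$ for relational composition. Composites of safe relations are safe, and directly from the definitions:
$$\text{if }R_1\text{ is safe and }R_1,R_2\text{ settle, then }R_1;R_2\text{ settles.}\tag{2}$$

**Lemma 2.** *The preorder $\sqsubseteq$ is safe, settles, and is matched in itself. Conversely, if $R$ is safe, settles, and is matched in $T={\sqsubseteq};R;{\sqsubseteq}$, then $R\subseteq{\sqsubseteq}$.*

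*Proof.* If $p\sqsubseteq q$ and $p\Downarrow s\notin F$, then $q\Downarrow s'\notin F$ with $s\lesssim s'$. So $\sqsubseteq$ settles, and it is safe by Lemma 1. If $p$ and $q$ are stable and $p\notin F$, this says $p\lesssim q$, which gives matching.

For the converse, we show that the pairs of stable processes in $T$ form a stable ready simulation. Let $s\,T\,s'$ be such a pair with $s\notin F$. Settling the intermediate processes from left to right gives
$$s\sqsubseteq s_1\;R\;s_2\sqsubseteq s'$$
with all four processes stable and, by safety, consistent. By matching, their sets $I(\cdot)$ agree.

A move $s\Downarrow_a u\notin F$ is matched in turn by $s_1$, $s_2$ and $s'$. The targets satisfy $u\sqsubseteq u_1\;T\;u_2\sqsubseteq u'$, and each is consistent by safety. As $\sqsubseteq$ is transitive, $u\,T\,u'$, as required.

Now let $p\,R\,q$ and $p\Downarrow s\notin F$. Then $q\Downarrow s'\notin F$ with $s\,R\,s'$. Since $R\subseteq T$, we get $s\lesssim s'$. Hence $p\sqsubseteq q$. ∎

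## 4. The closure of a relation

Let $H$ be a reflexive relation on processes. Its **full closure** is the *largest* relation $R$ such that $p\,R\,q$ implies at least one of the following.

- **(base)** $p\,H\,q$.
- **(op)** $p$ and $q$ have the same outermost operator (a prefix, $\vee$, or some $\odot$), and corresponding operands are related by $R$.
- **(left)** $p$ is a recursion and $p^\circ\,R\,q$.
- **(right)** $q$ is a recursion and $p\,R\,q^\circ$.

The **restricted closure** is defined in the same way, except that $\wedge$ is not allowed in (op).

Each closure is the greatest fixed point of a monotone map. Consequently each of the four clauses also *implies* $p\,R\,q$, and the closure is monotone in $H$.

Informally, $p\,R\,q$ says that the infinite unfoldings of $p$ and $q$ agree except at $H$-related subterms. We take the largest relation because a hole inside a recursion may have infinitely many copies. We let the two sides unfold independently because one may be stable while the other is not. An example is $\langle Y\mid Y=X\,\Box\,a.Y\rangle$ with $0$ and $\tau.0$ substituted for $X$.

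In this section $R$ is either closure of $H$. For the full closure every context is *admissible*. For the restricted closure, a context is *admissible* if $X$ avoids conjunctions in it. In both cases, operands and unfoldings of admissible contexts are admissible. Theorem 1 needs only the full closure of $\sqsubseteq$.

**Lemma 3 (contexts).** *Let $C$ be admissible. Then $C[p]\,R\,C[q]$ in each of these cases:*

*(i) $p\,R\,q$;*

*(ii) $X$ is strongly guarded in $C$, and $a.D[p]\;H\;a.D[q]$ for all $a\in Act$ and all admissible $D$.*

*Proof.* Let $\mathcal C$ consist of all admissible contexts in case (i), and of those in which $X$ is strongly guarded in case (ii). Add to $R$ the pairs $(C[p],C[q])$ for $C\in\mathcal C$, and the pairs $(C^\circ[p],C[q])$ for recursions $C\in\mathcal C$. By maximality of $R$, it suffices to check that each added pair satisfies a clause with respect to the enlarged relation.

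If $C$ is a recursion, then $(C[p],C[q])$ satisfies (left). The pair $(C^\circ[p],C[q])$ satisfies (right), because $C^\circ\in\mathcal C$.

Suppose $C$ is not a recursion. If $C$ is closed, (base) holds by reflexivity. If $C=X$, we are in case (i) and the pair is already in $R$. If $C=a.D$ and we are in case (ii), (base) holds. In every other case $C$ has an allowed outermost operator and its operands lie in $\mathcal C$, so (op) holds. ∎

**Lemma 4 (settling).** *If $H$ settles, so does $R$.*

*Proof.* Let $p\,R\,q$, and let $p\Downarrow s\notin F$ in $n$ steps. Use lexicographic induction on $(n,\ d(p)+d(q))$, with cases according to the clause for $p\,R\,q$.

*(base)* Use the hypothesis and $H\subseteq R$.

*(op), visible prefix.* Here $s=p$. Take $s'=q$.

*(op), $\tau$-prefix or $\vee$.* The first step leads to an operand $p_i$. The process $q$ has a $\tau$-step to the corresponding operand $q_i$. Apply induction to $p_i\,R\,q_i$, with $n-1$ steps.

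*(op), $\odot$.* By (1) and F2, $s=s_1\odot s_2$, where $p_i\Downarrow s_i\notin F$ in at most $n$ steps. Induction gives $q_i\Downarrow s_i'$ with $s_i\,R\,s_i'$. Take $s'=s_1'\odot s_2'$, and use (1) and (op).

*(left)* If $p$ is unstable, then $p^\circ\Downarrow s$ in $n$ steps, and induction applies. Otherwise $s=p$, and $p^\circ$ is stable and, by F6, consistent. Induction gives $q\Downarrow s'$ with $p^\circ\,R\,s'$. Then $p\,R\,s'$ by (left).

*(right)* Induction gives $q^\circ\Downarrow s'$ with $s\,R\,s'$. If $q$ is unstable, then $q\Downarrow s'$. Otherwise $s'=q^\circ$, so $s\,R\,q$ by (right), and $q\Downarrow q$. ∎

**Lemma 5 (matching).** *Let $T\supseteq R$, and suppose that $u_1\,T\,u_1'$ and $u_2\,T\,u_2'$ imply $(u_1\odot u_2)\,T\,(u_1'\odot u_2')$ for every $\odot$ allowed in (op). If $H$ settles and is matched in $T$, then $R$ is matched in $T$.*

*Proof.* Let $s\,R\,s'$ with $s,s'$ stable and $s\notin F$. Use induction on $d(s)+d(s')$.

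Clause (base) is covered by the hypothesis. Clauses (left) and (right) follow by induction, since unfolding preserves transitions and, by F6, consistency. In (op), stability excludes $\tau$-prefixes and $\vee$. For a visible prefix, apply Lemma 4 to the operands and use $R\subseteq T$.

There remains $s=s_1\odot s_2$ and $s'=s_1'\odot s_2'$ with $s_i\,R\,s_i'$. All four operands are stable, and $s_1,s_2\notin F$ by F2. So the induction hypothesis applies to both pairs. The set $I(s)$ is determined by $\odot$, $I(s_1)$ and $I(s_2)$, so $I(s)=I(s')$.

Let $s\Downarrow_a u\notin F$. If $\odot$ is $\Box$, then $s_i\Downarrow_a u$ for some $i$, and the matching move of $s_i'$ is also a move of $s'$.

Otherwise, (1) and F2 give $u=u_1\odot u_2$ with $u_1,u_2\notin F$. If $s_i$ takes part in the $a$-step, then $s_i\Downarrow_a u_i$, and induction gives $s_i'\Downarrow_a u_i'$ with $u_i\,T\,u_i'$. If it does not, then $u_i=s_i$. In that case put $u_i'=s_i'$, so that $u_i\,T\,u_i'$ because $R\subseteq T$. The same transition rule and (1) give $s'\Downarrow_a u_1'\odot u_2'$, and $u\;T\;(u_1'\odot u_2')$. ∎

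The *rank* of a bad pair $(p,q)$ is $\operatorname{rk}(q)$.

**Lemma 6 (least bad pair).** *Suppose that $H$ settles. If $R$ is the full closure, suppose also that $R$ is matched in ${\sqsubseteq};R$. If $R$ is not safe, then one of its bad pairs of least rank belongs to $H$.*

*Proof.* Take a bad pair $(p,q)\in R$ of least rank. Lemmas 1(b) and 4 give $p\Downarrow s\notin F$ and $q\Downarrow s'$ with $s\,R\,s'$. By Lemma 1(a), $(s,s')$ is again a bad pair of least rank. Among all stable bad pairs of least rank in $R$, choose $(s,s')$ with $d(s)$ least.

The justification of $s'$ is not F7, since a stable process would be its own premise. We exclude every clause other than (base).

Under (left), $(s^\circ,s')$ is a stable bad pair by F6. It has the same rank, and $d(s^\circ)<d(s)$.

Under (right), the justification is F6, so $(s,(s')^\circ)$ is a bad pair of smaller rank.

Under (op), the operator is a visible prefix or some $\odot$. The operands of $s$ are therefore consistent, by F2. If the justification of $s'$ is F2, its premise and the corresponding operand of $s$ form a bad pair of smaller rank.

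This leaves F4 and F5. Then $R$ is the full closure, $s=s_1\wedge s_2$ and $s'=s_1'\wedge s_2'$, with $s_i\,R\,s_i'$.

- **F4.** Matching and the consistency of $s$ give $I(s_1')=I(s_1)=I(s_2)=I(s_2')$. So F4 does not apply.
- **F5.** For some $a\in I(s')=I(s)$, all $a$-successors of $s'$ lie in $F$ and have rank below $\operatorname{rk}(s')$. Since $s\notin F$, F5 and Lemma 1(b) give $s\Downarrow_a u\notin F$. Matching gives $s'\Downarrow_a u'$ and $v$ with $u\sqsubseteq v\;R\;u'$. Here $v\notin F$, as $\sqsubseteq$ is safe. By Lemma 1(a), $u'\in F$ and $\operatorname{rk}(u')<\operatorname{rk}(s')$. So $(v,u')$ is a bad pair of smaller rank.

Every case is contradictory, so $s\,H\,s'$. ∎

## 5. Proofs of the theorems

### Theorem 1

Let $R$ be the full closure of $H={\sqsubseteq}$. By Lemma 2, $H$ is safe, settles, and is matched in $H\subseteq R$. Therefore $R$ settles by Lemma 4, is matched in $R$ by Lemma 5, and is safe by Lemma 6. Lemma 2 gives $R\subseteq{\sqsubseteq}$.

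If $p\sqsubseteq q$, then $C[p]\,R\,C[q]$ by Lemma 3(i). Hence $C[p]\sqsubseteq C[q]$. ∎

The version with several variables follows by replacing one variable at a time. In particular, $\sqsubseteq$ is preserved by each $\odot$. So for any closure $R$, both ${\sqsubseteq};R$ and ${\sqsubseteq};R;{\sqsubseteq}$ may serve as $T$ in Lemma 5.

### Theorem 3

We have $r^\circ=t[r]$. By (left) and (right), the full closure of $\sqsubseteq$ contains $(r,r^\circ)$ and $(r^\circ,r)$. That closure has just been shown to equal $\sqsubseteq$, so $r\simeq t[r]$.

In part (a), put $q=r$ and use the full closure. In part (b), use the restricted closure. In both parts let $R$ be the closure of
$$H=\mathrm{Id}\ \cup\ \{(a.C[p],\,a.C[q]) : a\in Act,\ C\text{ admissible}\}.$$
The relation $H$ settles, since its pairs outside $\mathrm{Id}$ consist of stable processes. Hence $R$ settles by Lemma 4. By Lemma 3(ii),
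$$t[p]\;R\;t[q].$$

**(a)** Since $t[q]=r^\circ$, clause (right) gives $t[p]\,R\,r$. By Theorem 1 and Lemma 3(i), every context $C$ satisfies
$$C[p]\ \sqsubseteq\ C[t[p]]\ \ R\ \ C[r].\tag{3}$$
The relation $T={\sqsubseteq};R$ settles by (2), and it relates $C[p]$ to $C[r]$ by (3). Hence $H$ is matched in $T$. By Lemma 5, so is $R$.

Suppose $R$ is not safe. By Lemma 6, it has a bad pair of least rank of the form $(a.C[p],a.C[r])$. The only rule for prefixes is F2. Thus $C[p]\notin F$, while $C[r]\in F$ with $\operatorname{rk}(C[r])<\operatorname{rk}(a.C[r])$. By (3) and the safety of $\sqsubseteq$, the pair $(C[t[p]],C[r])$ is a bad pair in $R$ of smaller rank. This is a contradiction.

Lemma 2 now gives $R\subseteq{\sqsubseteq}$. Hence $p\sqsubseteq t[p]\sqsubseteq r$.

**(b)** Let $G$ be the set of all pairs that are not bad. It is reflexive, and it settles by Lemma 1. By Lemma 6 its restricted closure is safe, and so equals $G$.

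Since $q\notin F$, we have $p\,G\,q$. Lemma 3(i), applied to $G$ and the admissible contexts $a.C$, gives $H\subseteq G$. By monotonicity of the closure, $R\subseteq G$. That is, $R$ is safe.

Consequently $T={\sqsubseteq};R;{\sqsubseteq}$ settles, by (2). By Theorem 1 and Lemma 3(i), every admissible $C$ satisfies
$$C[p]\ \sqsubseteq\ C[t[p]]\ \ R\ \ C[t[q]]\ \sqsubseteq\ C[q].$$
Hence $H$ is matched in $T$, and by Lemma 5 so is $R$. Lemma 2 gives $R\subseteq{\sqsubseteq}$. Thus $p\sqsubseteq t[p]\sqsubseteq t[q]\sqsubseteq q$. ∎

### Theorem 2

If $p$ and $q$ are consistent solutions, Theorem 3(b) gives both $p\sqsubseteq q$ and $q\sqsubseteq p$. By Theorem 3, $r=\langle X\mid X=t\rangle$ is a solution. If a consistent solution $p$ exists, then $p\sqsubseteq r$ by Theorem 3(a). So $r$ is consistent, since $\sqsubseteq$ is safe. ∎

## 6. Why unfoldings must be taken into account

The authors of [3, 4] showed that uniqueness can fail when $X$ occurs inside a conjunction. We adapt their example by hiding that occurrence behind an auxiliary variable. Put
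$$\ell=\langle W\mid W=a.W\rangle,\qquad E=\{Z=(\ell\wedge Y)\vee0,\ \ Y=a.X\},$$
and consider the contexts $t=\langle Z\mid E\rangle$ and $y=\langle Y\mid E\rangle$.

The specification $E$ is guarded, and $X$ is strongly guarded in $t$. The only conjunction in $t$ is $\ell\wedge Y$, in which $X$ does not occur. So $t$ satisfies the hypotheses of [2, Theorem 7.1] read literally. However, $t^\circ=(\ell\wedge y)\vee0$ has $X$ inside a conjunction, contrary to [2, Lemma 5.2(5)].

For any $p$, the only transition of $y[p]$ is $y[p]\xrightarrow{a}p$. The stable $\tau$-descendants of $t[p]$ are $\ell\wedge y[p]$ and $0$. We exhibit two inequivalent consistent solutions of $X\simeq t$.

*The first is $0$.* By F4, $\ell\wedge0\in F$, so $\ell\wedge y[0]\in F$ by F5. Hence $t[0]\simeq0$. No rule puts $0$ in $F$.

*The second is $r=\langle X\mid X=t\rangle$.* The five processes
$$\ell,\qquad a.\ell,\qquad y[\ell],\qquad \ell\wedge\ell,\qquad \ell\wedge y[\ell]$$
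are stable, with $I(\cdot)=\{a\}$. Every rule instance that could put one of them in $F$ has a premise among them. So there is no inconsistent one of least rank, and all five are consistent. It follows that
$$\{(\ell,\ \ell\wedge y[\ell]),\ (\ell,\ \ell\wedge\ell)\}$$
is a stable ready simulation, and therefore $\ell\sqsubseteq t[\ell]$. By Theorem 3, $r$ is a solution and $\ell\sqsubseteq r$, so $r$ is consistent. Finally, $r\not\simeq0$, because $\ell\not\sqsubseteq0$.

Thus the uniqueness claim fails under the purely syntactic hypothesis. The precongruence theorem is unaffected. So is the claim that $\langle X\mid X=t\rangle$ is a consistent solution whenever one exists, which by Theorem 3(a) needs no hypothesis on conjunctions.
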